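\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dlin}{\delta_{\mathrm{lin}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\hth}{\widehat\theta}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Nor}{No}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Binom}{Binomial}

\begin{document}

\title{\bf Sharp Convergence Rates of Data Augmentation\\ for Imbalanced Categorical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary regression with rare events is routinely fitted with the P\'olya-Gamma and Albert--Chib samplers, and both are known to slow down as the data become imbalanced. We determine by how much. For every design, response vector and Gaussian prior, the relaxation time of either sampler equals a weighted Poincar\'e constant of the posterior, up to an additive one and a factor of at most two. In the intercept-only model this yields the spectral gap with its leading constant whenever successes are a vanishing fraction of the trials, and the exact order of the conductance and of the warm-start mixing time. With one success in $n$ trials and prior variance $B$, the P\'olya-Gamma gap is asymptotic to $2(\log n)^2/(Bn)$, and the Albert--Chib gap to an explicit multiple of $(\log n)/n$. If the linear predictors have bounded prior variance, adding any number of covariates improves these rates by at most a constant factor. Finally, the recent proofs of the Kannan--Lov\'asz--Simonovits conjecture imply that lag-one autocorrelations of linear functions determine the Albert--Chib gap up to a universal constant. We show that the same statement is false for the P\'olya-Gamma sampler.
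\end{abstract}

\section{Introduction}

Data sets with millions of trials and a handful of successes are common in advertising, ecology and epidemiology. The default Bayesian tools for such data are the data augmentation (DA) samplers of Albert and Chib \cite{AC} for the probit link and of Polson, Scott and Windle \cite{PSW} for the logit link. They need no tuning, and they are geometrically and uniformly ergodic, respectively \cite{RH,CH}. When the data come from a fixed probit model, the Albert--Chib convergence rate stays bounded away from one as the sample grows \cite{QH}. With rare events, however, both samplers can be too slow to use, and one would like to know how many iterations a given data set requires.

Johndrow, Smith, Pillai and Dunson \cite{JSPD} gave the first rigorous account of this failure, in the infinitely imbalanced regime of Owen \cite{Owen}. For the intercept-only model with one success in $n$ trials, they proved that the conductance, and hence the spectral gap, is at most of order $(\log n)^{5.5}/\sqrt n$ for the P\'olya-Gamma sampler and $(\log n)^{2.5}/\sqrt n$ for the Albert--Chib sampler. They also showed that a Metropolis algorithm has gap at least of order $(\log n)^{-3}$. For other numbers of successes, and for regression, their evidence was empirical.

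Later work has mostly produced upper bounds on mixing times. Lee and Zhang \cite{LZ} treat both samplers, and Ascolani and Zanella \cite{AZ} obtain explicit constants for probit regression. These bounds hold for every design but do not depend on the responses, so they cannot separate balanced from imbalanced data. In the intercept-only model they are of order $n$. For the probit link with no successes, \cite[Proposition 8]{AZ} adds a lower bound of order $n/\log n$ on the $\chi^2$ mixing time, which leaves a logarithmic factor undetermined. For the P\'olya-Gamma sampler we know of no improvement on the bound in \cite{JSPD}, which leaves a factor of about $\sqrt n$ in the relaxation time.

This article closes these gaps. The main tool is a two-sided comparison between the DA chain and a diffusion, valid for every data set and with no loss in the dimension. It builds on the maximal correlation formula of Liu, Wong and Kong \cite{LWK}. When the latent variable is the parameter plus independent Gaussian noise, the link between maximal correlation and the Poincar\'e constant is known from Chen, Chewi, Salim and Wibisono \cite{CCSW} and Klartag and Ordentlich \cite{KO}; see \cite{CKP} for a related Gibbs sampler with a non-constant metric. Our lower bound on the gap carries that idea over to truncated Gaussian and P\'olya-Gamma variables. The matching upper bound for the logit link needs a further argument, because the conditional covariance is random.

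Section 2 describes the models and samplers. Section 3 states the comparison theorem and the sharp rates for the intercept-only model, and explains them informally. Section 4 treats general imbalanced regression and the use of autocorrelations to estimate the gap. Section 5 discusses what remains open. All proofs are in the Appendix.

\section{Motivating problem}

Consider the binomial regression model
\begin{equation}\label{eq:reg}
y_i\mid\beta\sim\Binom\big(n_i,g^{-1}(\psi_i)\big),\quad \psi_i=x_i^\T\beta,\quad i=1,\dots,N,\qquad \beta\sim\Nor(\beta_0,Q^{-1}),
\end{equation}
where $\beta\in\R^d$ and $g^{-1}$ is either $p(\psi)=e^\psi/(1+e^\psi)$ or the Gaussian distribution function $\Phi$. The precision $Q$ may be singular, provided that the posterior $\Pi$ is proper. Write $\mu=e^{-V}$ for the posterior density and $\Sigma$ for its covariance. The function $V$ is convex. Put $n=\sum_in_i$ and $y=\sum_iy_i$. The simplest case is the intercept-only model
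\begin{equation}\label{eq:int}
y\mid\theta\sim\Binom\big(n,g^{-1}(\theta)\big),\qquad\theta\sim\Nor(0,B),
\end{equation}
in which $B=\infty$ denotes the flat prior.

Both samplers draw independent latent variables $\omega_1,\dots,\omega_N$ given $\beta$, and then draw $\beta$ given $\omega$ from a Gaussian distribution with precision $M$.
\begin{itemize}
\item For the P\'olya-Gamma sampler, $\omega_i\sim\PG(n_i,\psi_i)$ and $M=Q+\sum_i\omega_ix_ix_i^\T$. The $\PG(k,\psi)$ density is $\cosh^k(\psi/2)e^{-\psi^2\omega/2}f_k(\omega)$, where $f_k$ is a density on $(0,\infty)$ that does not depend on $\psi$.
\item For the Albert--Chib sampler, $\omega_i$ is a sum of $n_i$ independent $\Nor(\psi_i,1)$ variables, $y_i$ of them conditioned to be positive and the rest to be negative. Here $M=Q+\sum_in_ix_ix_i^\T$.
\end{itemize}
In both cases the expected precision given the current state is
\begin{equation}\label{eq:G}
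G(\beta)=\E[M\mid\beta]=Q+\sum_in_iw(\psi_i)x_ix_i^\T,\qquad
w(\psi)=\begin{cases}\tanh(\psi/2)/(2\psi)&\text{logit},\\ 1&\text{probit},\end{cases}
\end{equation}
with $w(0)=1/4$ for the logit link. This is the complete-data information matrix. It is positive definite because $\Pi$ is proper.

\section{Theory results}

\subsection{Computational complexity of MCMC}

Let $\cP$ be a $\Pi$-reversible kernel. For DA it is the kernel of the $\beta$-marginal chain. The \emph{spectral gap} $\delta$ is one minus the norm of $\cP$ on the mean-zero functions in $L^2(\Pi)$, and $1/\delta$ is the \emph{relaxation time}. The \emph{conductance} is
\[
\kappa=\inf_{0<\Pi(S)<1}\kappa(S),\qquad \kappa(S)=\frac{\int_S\cP(\beta,S^c)\,\Pi(d\beta)}{\Pi(S)\Pi(S^c)} .
\]
The DA kernels are positive semidefinite, so by Lawler and Sokal \cite{LS}
\begin{equation}\label{eq:LS}
\kappa^2/8\le\delta\le\kappa .
\end{equation}
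The warm-start \emph{mixing time} $\tmix$ is the least $t$ such that $\|\nu\cP^t-\Pi\|_{\mathrm{TV}}\le1/4$ for every probability measure $\nu\le2\Pi$. As in \cite{JSPD}, we measure computational complexity by the relaxation time multiplied by the cost of one step.

We write $\sim$ when a ratio tends to one, $\asymp$ when it is bounded away from zero and infinity, and $\lesssim$ for the one-sided version.

\subsection{Main results}

Let $C_G$ be the smallest constant such that
\begin{equation}\label{eq:PI}
\var_\Pi f\le C_G\int\nabla f^\T G^{-1}\nabla f\,d\Pi
\end{equation}
for all locally Lipschitz $f\in L^2(\Pi)$. Put $\eta=0$ for the probit link and $\eta=1/\min_in_i\le1$ for the logit link.

\begin{theorem}\label{thm:pi}
For every instance of \eqref{eq:reg}, the spectral gap of the data augmentation sampler satisfies
\[
\frac{C_G}{1+\eta}\le\frac1\delta\le1+C_G .
\]
\end{theorem}

For the probit link the theorem locates the relaxation time in an interval of length one. For the logit link the factor $1+\eta$ tends to one as the cell sizes grow. Bounding $C_G$ by the curvature of the prior alone gives response-free bounds of the type found in \cite{LZ,AZ}.

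We now evaluate $C_G$ for the model \eqref{eq:int}. Put $y_+=\max(y,1)$ and
\begin{equation}\label{eq:a}
L=\log\frac n{y_+},\qquad
a=\begin{cases}y+L/B&\text{logit},\\ y+1/B&\text{probit},\end{cases}\qquad
\Lambda(a)=\begin{cases}a^2/4&a\le2,\\ a-1&a\ge2.\end{cases}
\end{equation}

\begin{theorem}\label{thm:int}
In the model \eqref{eq:int}, let $n\to\infty$. Let $y$ and $B\in(0,\infty]$ depend on $n$ in any way such that $y/n\to0$, and $B$ and $a$ stay bounded away from zero. Then both data augmentation samplers satisfy
\begin{equation}\label{eq:main}
\delta\sim\frac{2\Lambda(a)L}{n},\qquad \kappa\asymp\sqrt{\frac{aL}n},\qquad \tmix\asymp\frac n{aL}.
\end{equation}
Moreover, for each $B_0>0$ we have $\delta\asymp\kappa^2\asymp aL/n$ uniformly over all $n\ge2$, $1\le y\le n/2$ and $B\ge B_0$.
\end{theorem}

The condition on $a$ is automatic if $y\ge1$ or if $B$ is fixed and finite. The case $y>n/2$ follows by exchanging successes and failures. In the setting of \cite[Theorem 3.2]{JSPD}, where $y=1$ and $B<\infty$ is fixed, the theorem reads
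\[
\begin{array}{lll}
\text{P\'olya-Gamma:}&\displaystyle\delta\sim\frac{2(\log n)^2}{Bn},&\displaystyle\kappa\asymp\frac{\log n}{\sqrt n},\\[3mm]
\text{Albert--Chib:}&\displaystyle\delta\sim2\Lambda\Big(1+\frac1B\Big)\frac{\log n}n,\qquad&\displaystyle\kappa\asymp\sqrt{\frac{\log n}n}.
\end{array}
\]
If a step costs order $n$, the computational complexities are therefore of order $n^2/(\log n)^2$ and $n^2/\log n$. For the probit link with $y=0$ we get $\delta\sim2\Lambda(1/B)(\log n)/n$, so the lower bound on mixing in \cite{AZ} has the correct order.

The rate for the Metropolis algorithm of \cite[Theorem 3.1]{JSPD} can also be made exact.

\begin{theorem}\label{thm:mh}
Consider \eqref{eq:int} with the logit link, $y=1$ and fixed $B<\infty$. The Metropolis algorithm with proposal uniform on $(\theta-\log n,\theta+\log n)$ has spectral gap
\[
\delta\sim\sqrt{\pi B/2}\;(\log n)^{-3/2}.
\]
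\end{theorem}

\subsection{Intuition}

The remarks in this subsection are heuristic and are not used in the proofs. One DA step moves $\beta$ with covariance about $2G^{-1}$. When the steps are short, the chain resembles the reversible diffusion whose Dirichlet form is the integral in \eqref{eq:PI}.

In the intercept-only model, the expected count $Z=ng^{-1}(\theta)$ has approximately a gamma posterior with shape $a$. The prior acts as $L/B$ extra successes under the logit link and $1/B$ extra successes under the probit link. On the scale of $\log Z$, both samplers take steps of variance about $4L/n$, so each iteration advances the Langevin diffusion for $\log Z$ by time $2L/n$. That diffusion has spectral gap $\Lambda(a)$. For $a>2$ its slowest mode is the function $1/Z$. For $a\le2$ this function is not square integrable, and the gap is set by long excursions into the left tail.

The simulations in \cite{JSPD} found autocorrelation times growing like $n^{0.86}$ and $n^{0.84}$ for $n\le10^4$. For a diffuse prior such as $B=100$, $a$ is close to one throughout that range for both links. Formula \eqref{eq:main} then suggests growth like $n/\log n$, whose local exponent at $n=1000$ is $0.86$.

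\section{General imbalanced data applications}

\subsection{Binomial regression}

It was observed in \cite{JSPD} that the slow mixing persists when covariates or random effects are added. The next theorem proves this with no assumption on the number of covariates or on how they are generated. Now $y$ and $n$ are the totals in \eqref{eq:reg}, and $L$ and $a$ are given by \eqref{eq:a}.

\begin{theorem}\label{thm:reg}
In \eqref{eq:reg}, let $\beta=(\alpha,\gamma)$ and $\psi_i=\alpha+\tilde x_i^\T\gamma$, with independent priors $\alpha\sim\Nor(0,B)$ and $\gamma\sim\Nor(0,\Gamma)$, where $B<\infty$. Suppose that $\tilde x_i^\T\Gamma\tilde x_i\le\tau^2$ for all $i$, that $n\ge2$, and that $y\le n/2$. Then both samplers satisfy
\[
\frac{\kappa^2}8\le\delta\le C\,\frac{aL}n,
\]
where $C$ depends only on $B$ and $\tau$.
\end{theorem}

By Theorem \ref{thm:int}, the intercept-only model attains this bound. It is therefore the most favorable design, up to a constant. The theorem covers Gaussian random effects with fixed variance, when they are updated in one block with the intercept.

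\subsection{Autocorrelations of linear functions}

In practice the gap is judged from autocorrelations of the coefficients. Let
\[
\dlin=\min_{v\ne0}\frac{\E\var(v^\T\beta\mid\omega)}{\var(v^\T\beta)} .
\]
Then $1-\dlin$ is the largest stationary lag-one autocorrelation of a linear function of $\beta$, which is Liu's Bayesian fraction of missing information \cite{Liu}. Always $\delta\le\dlin$. The simplest possible description of the gap would be a reverse inequality with a universal constant.

Let $K_d$ be the smallest constant such that $\var_\nu f\le K_d\,\lmax(\cov\nu)\int|\nabla f|^2d\nu$ for every log-concave probability measure $\nu$ on $\R^d$ and every locally Lipschitz $f\in L^2(\nu)$. Klartag \cite{Klartag} proved that $K_d\lesssim\log(d+1)$. The Kannan--Lov\'asz--Simonovits conjecture is the statement $\sup_dK_d<\infty$. It is proved in the recent preprint of Bizeul, Klartag and Lehec \cite{BKL}, which builds on work of Song and Zhang, and the preprint \cite{BK} gives $K_d\le25$.

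\begin{theorem}\label{thm:lin}
Consider the model \eqref{eq:reg}.
\begin{enumerate}
\item[(a)] For the Albert--Chib sampler, $1/\dlin=\lmax(G\Sigma)$ and $\dlin/(1+K_d)\le\delta\le\dlin$.
\item[(b)] For the P\'olya-Gamma sampler, $\dlin/\{1+K_d(2+R)\}\le\delta\le\dlin$, where $R=\max_i\E_\Pi|\psi_i|$.
\item[(c)] There is a sequence of logit models with $d=2$ and $R\to\infty$ for which $\dlin$ is bounded away from zero while $\delta\lesssim(\log R)/R$.
\end{enumerate}
\end{theorem}

Given \cite{BKL}, the universal reverse inequality thus holds for the probit link. It fails for the logit link, where the factor $R$ in (b) is necessary up to a logarithm. No other result in this article uses \cite{BKL} or \cite{BK}.

\section{Discussion}

Theorem \ref{thm:pi} turns the convergence rate of either sampler into a property of the posterior and the complete-data information. With rare events it shows that about $n/(aL)$ iterations are needed in the intercept-only model, and that covariates with bounded prior effect cannot reduce this order. Theorem \ref{thm:lin}(c) shows that the position dependence of $G$ matters for the logit link: a region where $G$ is unusually large can hold the chain for a long time without affecting any lag-one autocorrelation of the coefficients appreciably.

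Some questions are left open. We have found the order of the conductance but not its leading constant. Our mixing times are for warm starts only. We do not know whether the dependence on $\tau$ in Theorem \ref{thm:reg} can be removed, and we have not treated samplers that also update variance components.

\appendix
\section*{Appendix}

Expectations involving $\omega$ refer to the stationary joint law of $(\beta,\omega)$. We write $t_\pm=\max(\pm t,0)$, except that $y_+=\max(y,1)$ as before. Let $\phi$ be the standard Gaussian density and $\rho(t)=\phi(t)/\Phi(-t)$. We use the following standard facts \cite{Sampford}: $\rho$ is increasing and convex,
\begin{equation}\label{eq:mills}
0<\rho'(t)=\rho(t)(\rho(t)-t)<1,\qquad t_+<\rho(t)\le t_++1,\qquad \phi(t)\le\rho(t)\le2\phi(t)\ \text{ for }t\le0,
\end{equation}
and $\rho(t)\sim\phi(t)$ as $t\to-\infty$. For the logit link,
\begin{equation}\label{eq:w}
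\max(4,2|\psi|)\le1/w(\psi)\le2|\psi|+4 .
\end{equation}

\section{Proof of Theorem \ref{thm:pi}}

\subsection{Preliminary calculations}

The DA kernel is the product of the operator $f\mapsto\E[f(\beta)\mid\omega]$ and its adjoint $u\mapsto\E[u(\omega)\mid\beta]$. The two operators have the same norm on mean-zero functions, so, as in \cite{LWK},
\begin{equation}\label{eq:var}
\delta=\inf_f\frac{\E\var(f(\beta)\mid\omega)}{\var f(\beta)}=\inf_u\frac{\E\var(u(\omega)\mid\beta)}{\var u(\omega)} .
\end{equation}
The infima are over non-constant square-integrable functions. By density they may be restricted to bounded ones.

\begin{lemma}\label{lem:fisher}
If $u$ is bounded, then $\bar u(\beta)=\E[u(\omega)\mid\beta]$ is smooth and
$\nabla\bar u^\T G^{-1}\nabla\bar u\le\var(u\mid\beta)$.
\end{lemma}

\begin{proof}
The law of $\omega$ given $\beta$ is an exponential family whose natural parameter is smooth in $\beta$. Hence $\nabla\bar u=\cov(u,U\mid\beta)$, where $U=\sum_i\omega_ix_i$ for the probit link and $U=-\sum_i\psi_i\omega_ix_i$ for the logit link.

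For the probit link, $\var(\omega_i\mid\beta)\le n_i$, because a truncated $\Nor(\psi,1)$ variable has variance $1-\rho'(\pm\psi)$. For the logit link, differentiating $\E[\omega_i\mid\beta]=n_iw(\psi_i)$ gives $\psi_i\var(\omega_i\mid\beta)=-n_iw'(\psi_i)$. Since $\psi w(\psi)=p(\psi)-1/2$ is increasing, $-\psi w'(\psi)\le w(\psi)$, and so $\psi_i^2\var(\omega_i\mid\beta)\le n_iw(\psi_i)$.

By conditional independence, $\cov(U\mid\beta)\preceq G$ in both cases. The Cauchy--Schwarz inequality gives $(v^\T\nabla\bar u)^2\le\var(u\mid\beta)\,v^\T Gv$ for every $v$. Take $v=G^{-1}\nabla\bar u$.
\end{proof}

\begin{lemma}\label{lem:inv}
If $\omega\sim\PG(k,\psi)$, then $\E[1/\omega]\le(1+1/k)/(kw(\psi))$.
\end{lemma}

\begin{proof}
Put $A(t)=\log\cosh(t/2)$ and $r(t)=1/w(t)=2t\coth(t/2)$, so that $t=r(t)A'(t)$. From the form of the density,
$\E e^{-z\omega}=\exp\{-k(A(t)-A(\psi))\}$ with $t=(\psi^2+2z)^{1/2}$. Integrating over $z>0$ gives
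\[
\E[1/\omega]=\int_{|\psi|}^\infty e^{-k(A(t)-A(\psi))}\,r(t)A'(t)\,dt .
\]
With $x=t/2>0$,
\[
r'(t)-4A'(t)=2\coth x-\frac{2x}{\sinh^2x}-2\tanh x=\frac{2(\tanh x-x)}{\sinh^2x}\le0 .
\]
Hence $r(t)\le r(\psi)+4(A(t)-A(\psi))$ for $t\ge|\psi|$, and the integral is at most $r(\psi)/k+4/k^2$. Finally, $r(\psi)\ge4$.
\end{proof}

\begin{lemma}\label{lem:gm}
Let $M=Q+\sum_i\omega_ix_ix_i^\T$ and $D=Q+\sum_id_ix_ix_i^\T$, with all $\omega_i,d_i>0$. For $v\in\R^d$ and $z=D^{-1}v$,
\[
v^\T M^{-1}v\le z^\T Qz+\sum_i\frac{d_i^2}{\omega_i}(x_i^\T z)^2 .
\]
\end{lemma}

\begin{proof}
Call the right side $I$. For any $\xi$, the Cauchy--Schwarz inequality gives
\[
v^\T\xi=z^\T Q\xi+\sum_id_i(x_i^\T z)(x_i^\T\xi)\le I^{1/2}(\xi^\T M\xi)^{1/2}.
\]
Take $\xi=M^{-1}v$.
\end{proof}

\subsection{The two bounds}

Let $u$ be bounded. By \eqref{eq:PI} and Lemma \ref{lem:fisher},
\[
\var u=\E\var(u\mid\beta)+\var\bar u\le(1+C_G)\,\E\var(u\mid\beta).
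\]
The second formula in \eqref{eq:var} gives $1/\delta\le1+C_G$.

Now let $f\in L^2(\Pi)$ be locally Lipschitz. The Gaussian Poincar\'e inequality gives
$\var(f\mid\omega)\le\E[\nabla f^\T M^{-1}\nabla f\mid\omega]$. For the probit link, $M=G$. For the logit link, condition on $\beta$ and apply Lemma \ref{lem:gm} with $v=\nabla f(\beta)$ and $d_i=n_iw(\psi_i)$, so that $D=G(\beta)$. Lemma \ref{lem:inv} shows that $\E[d_i^2/\omega_i\mid\beta]\le(1+\eta)d_i$, and therefore $\E[v^\T M^{-1}v\mid\beta]\le(1+\eta)v^\T G^{-1}v$. In both cases
\begin{equation}\label{eq:dir}
\E\var(f\mid\omega)\le(1+\eta)\int\nabla f^\T G^{-1}\nabla f\,d\Pi .
\end{equation}
The first formula in \eqref{eq:var} now shows that \eqref{eq:PI} holds with constant $(1+\eta)/\delta$. \qed

\section{Proof of Theorem \ref{thm:int}}

\subsection{Preliminary calculations}

Until Part (e) we work along a sequence satisfying the hypotheses of \eqref{eq:main}. These imply
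\begin{equation}\label{eq:regime}
L\to\infty,\qquad y_+\lesssim a\lesssim y_+L,\qquad\Lambda(a)\asymp a,\qquad aL/n\lesssim L^2e^{-L}\to0 .
\end{equation}
Every subsequence has a further subsequence along which $a$ converges in $(0,\infty]$, so we may assume that $a\to a_\infty$. With $p=p(\theta)$, the derivatives of $V$ are
\begin{align*}
\text{logit:}\quad&V'=np-y+\theta/B,&&V''=np(1-p)+1/B,\\
\text{probit:}\quad&V'=(n-y)\rho(\theta)-y\rho(-\theta)+\theta/B,&&V''=(n-y)\rho'(\theta)+y\rho'(-\theta)+1/B .
\end{align*}
Let $\hth$ be the posterior mode. Put $s=1$ for the logit link, $s=|\hth|$ for the probit link, and $\sigma=1/(s\sqrt a)$.

\begin{lemma}\label{lem:local}
Uniformly for bounded $x$,
\begin{equation}\label{eq:scale}
\frac1{\sigma^2G(\hth+\sigma x)}\sim\frac{2aL}n .
\end{equation}
The posterior density of $(\theta-\hth)/\sigma$ converges, locally uniformly and in $L^1$, to the density of a variable $X$. If $a_\infty=\infty$, then $X$ is standard Gaussian. Otherwise $X=\sqrt{a_\infty}\log(Z/a_\infty)$, where $Z$ is gamma with shape $a_\infty$ and scale one.
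\end{lemma}

\begin{proof}
We first show that, uniformly for bounded $x$,
\begin{equation}\label{eq:curv}
V''(\hth+x/s)\sim as^2e^x .
\end{equation}
Fix $\epsilon\in(0,1)$.

For the logit link, $np\le y_+e^{-\epsilon L}=o(a)$ at $\theta=-(1+\epsilon)L$, so $V'<0$ there. At $\theta=-(1-\epsilon)L$ we have $np\ge y_+e^{\epsilon L}/2\gg a$, so $V'>0$. Hence $\hth\sim-L$ and $np(\hth)=y+|\hth|/B\sim a$. Since $1/B\le a/L$, \eqref{eq:curv} follows. Also $G(\hth+x)\sim n/(2L)$.

For the probit link and $t>0$, \eqref{eq:mills} gives $at\le y\rho(t)+t/B\le a(t+1)$. At $t=(1+\epsilon)\sqrt{2L}$ we have $(n-y)\rho(-t)\le y_+e^{-2\epsilon L}=o(a)$. At $t=(1-\epsilon)\sqrt{2L}$ we have $(n-y)\rho(-t)\gtrsim y_+e^{\epsilon L}\gg a(t+1)$. Hence $\hth=-s$ with $s\sim\sqrt{2L}$, and $(n-y)\rho(\hth)\sim as$. Now $\rho'(\hth+x/s)\sim s\rho(\hth)e^x$, and the other two terms of $V''$ sum to at most $a$. This gives \eqref{eq:curv}. Here $G=n+1/B\sim n$.

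In both cases $s^2/G\sim2L/n$, which is \eqref{eq:scale}. By \eqref{eq:curv} and $V'(\hth)=0$, the function $V(\hth+\sigma x)-V(\hth)$ converges locally uniformly to
\[
a_\infty\big(e^{x/\sqrt{a_\infty}}-1-x/\sqrt{a_\infty}\big),
\]
read as $x^2/2$ when $a_\infty=\infty$. By convexity these functions are eventually bounded below by $c|x|-C$ for fixed $c,C>0$. Dominated convergence completes the proof.
\end{proof}

The next lemma is a form of the variational bound of Chen and Wang \cite{CW}. We include its short proof.

\begin{lemma}\label{lem:cw}
Let $\chi:\R\to\R$ be Lipschitz, and suppose that $W=V''-\chi V'-\chi^2+\chi'$ is positive almost everywhere. Then $1/C_G\ge\operatorname{ess\,inf}W/G$.
\end{lemma}

\begin{proof}
Put $q(\theta)=\exp(-\int_0^\theta\chi)$ and $\varphi=(V'+\chi)q$. Then $\varphi'=Wq>0$ and $\varphi\mu=-(q\mu)'$. For $r<t$, the Cauchy--Schwarz inequality gives $(f(t)-f(r))^2\le(\varphi(t)-\varphi(r))\int_r^tf'^2/\varphi'$. Hence
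\[
\var_\Pi f\le\int\frac{f'(\theta)^2}{\varphi'(\theta)}\bigg[\iint_{r<\theta<t}(\varphi(t)-\varphi(r))\,\Pi(dr)\Pi(dt)\bigg]d\theta .
\]
For $k>|\theta|$, both $\int_\theta^k\varphi\mu$ and $-\int_{-k}^\theta\varphi\mu$ are at most $q(\theta)\mu(\theta)$. So the bracket, restricted to $-k<r<t<k$, is at most $q(\theta)\mu(\theta)$. Letting $k\to\infty$ gives $\var_\Pi f\le\int f'^2/W\,d\Pi$.
\end{proof}

For the logit link we use $\chi=-bT$, where $T=\tanh(\theta/2)=2p-1$ and $0<b<1$. Writing $V'=yT+(n-2y)p+\theta/B$ and using $T'=(1-T^2)/2$, we obtain
\begin{equation}\label{eq:Wlogit}
W=(y-b)\Big[\frac{1-T^2}2+bT^2\Big]+(n-2y)\,p\,\big[(1-b)(1-p)+bp\big]+\frac{1+bT\theta}B .
\end{equation}
For the probit link we use $\chi=b\theta_-$, with $0<b<1$. For $\theta=-t<0$ we have $V'\le(n-y)\rho(-t)-at$ and $V''\ge(n-y)\rho(-t)(\rho(-t)+t)$. For $\theta>0$ we have $W=V''$. It follows that
\begin{equation}\label{eq:Wprobit}
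W\ge(1-b)(n-y)\rho'(\theta)+b(a-b)\theta_-^2-1 .
\end{equation}

\subsection{Proof of the theorem}

\noindent\textbf{Part (a): lower bound on $1/C_G$.}
Fix $\epsilon\in(0,1/4)$ and take $b=\min(a/2,1-\epsilon)$. Then $b$ is bounded away from $0$ and $1$. Since $\Lambda(a)=b_*(a-b_*)$ with $b_*=\min(a/2,1)$, we have $b(a-b)\ge(1-\epsilon)\Lambda(a)$.

Consider the logit link. For $\theta\le-(1-\epsilon)L$ we have $T\to-1$ uniformly, so \eqref{eq:Wlogit} and $b\le a/2$ give
\[
W\ge b\big((1-\epsilon)a-b\big)-o(a)\ge(1-2\epsilon)\,b(a-b)-o(a).
\]
On the same set, $G\le n/(2(1-\epsilon)L)+1/B$ by \eqref{eq:w}. For $\theta\ge-(1-\epsilon)L$, \eqref{eq:Wlogit} gives
\[
W\ge\min(b,1-b)(n-2y)p-1\gtrsim y_+e^{\epsilon L}\gg aL,
\]
while $G\lesssim n$.

Consider the probit link, where $G\sim n$, and put $t_\epsilon=(1-\epsilon)\sqrt{2L}$. For $\theta\le-t_\epsilon$, \eqref{eq:Wprobit} gives $W\ge2(1-\epsilon)^3L\Lambda(a)-1$. For $\theta\ge-t_\epsilon$ we have $\rho'(\theta)\ge\rho'(-t_\epsilon)\ge t_\epsilon\phi(t_\epsilon)$, so again $W\gtrsim y_+e^{\epsilon L}\gg aL$.

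In both cases $W>0$ for large $n$, and $W/G\ge(1-4\epsilon-o(1))\,2\Lambda(a)L/n$ almost everywhere. By Lemma \ref{lem:cw}, and since $\epsilon$ is arbitrary,
\[
1/C_G\ge(1-o(1))\,2\Lambda(a)L/n .
\]

\medskip\noindent\textbf{Part (b): upper bound on $1/C_G$.}
Test \eqref{eq:PI} on $f((\theta-\hth)/\sigma)$, where $f$ is Lipschitz, non-constant, and constant on each side of a compact interval. Lemma \ref{lem:local} gives
\[
\limsup\frac n{2aL\,C_G}\le\frac{\E f'(X)^2}{\var f(X)} .
\]
By truncating the argument of $f$, this extends to every non-constant smooth $f$ with $f(X)$ and $f'(X)$ square integrable.

If $a_\infty=\infty$, take $f(x)=x$. The right side is then $1=\lim\Lambda(a)/a$. Otherwise take $f(X)=Z^{-b}$ with $0<b<a_\infty/2$. The right side becomes
\[
\frac{b^2}{a_\infty}\cdot\frac{\E Z^{-2b}}{\E Z^{-2b}-(\E Z^{-b})^2},\qquad\text{where }\ \E Z^{-b}=\frac{\Gamma(a_\infty-b)}{\Gamma(a_\infty)} .
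\]
For $a_\infty>2$ and $b=1$, this equals $(a_\infty-1)/a_\infty$. For $a_\infty\le2$, let $b\uparrow a_\infty/2$. Then $\E Z^{-2b}\to\infty$ while $\E Z^{-b}$ stays bounded, and the limit is $a_\infty/4$. In each case we obtain $\Lambda(a_\infty)/a_\infty$.

Together with Part (a), this gives $1/C_G\sim2\Lambda(a)L/n$, which tends to zero by \eqref{eq:regime}. Since $\eta\le1/n$, Theorem \ref{thm:pi} gives $\delta\sim1/C_G$.

\medskip\noindent\textbf{Part (c): conductance.}
The upper bound follows from \eqref{eq:LS}. For the lower bound we use a weighted form of the standard overlap argument; compare \cite{LZ}. Let $F$ be the posterior distribution function, $\theta_*$ the median, and
\[
I=\inf_\theta\frac{\mu(\theta)}{\sqrt{G(\theta)}\,\min\{F(\theta),1-F(\theta)\}} .
\]
Fix a set $S$, and put $\Psi=\int_S\cP(\theta,S^c)\,\Pi(d\theta)$ and $\bar u=\cP1_S$. By reversibility, $\int|\bar u-1_S|\,d\Pi=2\Psi$. Lemma \ref{lem:fisher}, applied to $u(\omega)=\mathbb P(\theta\in S\mid\omega)\in[0,1]$, gives $|\bar u'|\le\sqrt G/2$.

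Let $f=\min\{1,(2\bar u-1/2)_+\}$. Then $|f-1_S|\le2|\bar u-1_S|$. Also $f'=0$ almost everywhere outside $\{1/4<\bar u<3/4\}$, so $|f'|\le4\sqrt G\,|\bar u-1_S|$ almost everywhere. Therefore
\begin{align*}
\min\{\Pi(S),\Pi(S^c)\}&\le\int|1_S-f(\theta_*)|\,d\Pi\le4\Psi+\int|f'|\min(F,1-F)\,d\theta\\
&\le4\Psi+\frac1I\int\frac{|f'|}{\sqrt G}\,d\Pi\le4\Psi+\frac{8\Psi}I .
\end{align*}
Hence $\kappa\ge I/(8+4I)$, and it remains to show that $I\gtrsim\sqrt{aL/n}$.

By log-concavity, $\mu/F$ decreases and $\mu/(1-F)$ increases. Thus $\mu/\min(F,1-F)\ge2\mu(\theta_*)\asymp1/\sigma$, where the last step uses Lemma \ref{lem:local}. By \eqref{eq:scale}, this settles the probit link, where $G$ is constant. It also settles the logit link on $\theta\le-L/2$, where $G\lesssim n/L$. For the logit link and $\theta>-L/2$, convexity of $V$ gives
\[
\frac{\mu(\theta)}{1-F(\theta)}\ge V'(\theta)\ge V'(-L/2)\ge\frac{y_+e^{L/2}}2-a\gg\sqrt{aL},
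\]
and $G\lesssim n$.

\medskip\noindent\textbf{Part (d): mixing time.}
If $\nu\le2\Pi$, then $|d\nu/d\Pi-1|\le1$, so $\|\nu\cP^t-\Pi\|_{\mathrm{TV}}\le(1-\delta)^t/2$. Hence $\tmix\lesssim1/\delta$.

Conversely, by Lemma \ref{lem:local} there is a fixed $c>0$ such that $\Pi(|\theta-\theta_*|<c\sigma)\le0.05$ for large $n$. Let $f_0$ be $(\theta-\theta_*)/(c\sigma)$ truncated to $[-1,1]$, and put $f=(f_0-\Pi f_0)/1.05$. Since $|\Pi f_0|\le0.05$, we have $|f|\le1$ and $\Pi f^2\ge0.8$. By \eqref{eq:dir} and \eqref{eq:scale},
\[
r:=\frac{\langle f,f-\cP f\rangle_\Pi}{\Pi f^2}\lesssim\frac{aL}n .
\]
Take $\nu=(1+f)\Pi$. Since $\cP$ is positive semidefinite, Jensen's inequality for the spectral measure of $f$ gives
\[
\|\nu\cP^t-\Pi\|_{\mathrm{TV}}=\tfrac12\int|\cP^tf|\,d\Pi\ge\tfrac12\langle f,\cP^tf\rangle_\Pi\ge0.4\,(1-r)^t .
\]
So $\tmix\gtrsim n/(aL)$.

\medskip\noindent\textbf{Part (e): the whole range.}
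Let $1\le y\le n/2$. For the logit link, \eqref{eq:Wlogit} with $b=1/2$ gives $W\ge y/4+1/B$, while $G\le n/4+1/B$. For the probit link take $\chi=0$. Since $\rho'$ is increasing and $\rho'(0)=2/\pi$, we have $W=V''\ge2y/\pi+1/B$. In both cases Lemma \ref{lem:cw} gives $C_G\le2n/y$, so $\delta\ge y/(3n)$.

If the uniform statement failed, it would fail along a sequence on which either $y/n\to0$ or $y/n$ is bounded away from zero. The first case is excluded by \eqref{eq:main}. In the second, $aL/n\asymp1$ and $\delta\asymp1$, and then $\kappa\asymp1$ by \eqref{eq:LS}. \qed

\section{Proof of Theorem \ref{thm:mh}}

Put $h=\log n$ and $\mu_*=\mu(\hth)$. By Lemma \ref{lem:local}, $\mu_*\sim\{(\log n)/(2\pi B)\}^{1/2}$, so the claim is that $\delta\sim1/(2h\mu_*)$. The Dirichlet form of the chain is
\[
\mathcal E(f)=\frac1{4h}\iint_{|r-t|\le h}(f(r)-f(t))^2\min\{\mu(r),\mu(t)\}\,dr\,dt .
\]
For an interval $S$ this gives $\delta\le\kappa(S)\le|S|/(2h\Pi(S))$. Shrinking $S$ to $\hth$ yields $\delta\le1/(2h\mu_*)$.

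For the lower bound, let $I=[\hth-h/2,\hth+h/2]$, so that $\Pi(I)\to1$. Subtract a constant from $f$ so that $\int_If\,d\Pi=0$. Since $\min\{\mu(r),\mu(t)\}\ge\mu(r)\mu(t)/\mu_*$,
\begin{equation}\label{eq:bulk}
\mathcal E(f)\ge\frac{\Pi(I)}{2h\mu_*}\int_If^2\,d\Pi .
\end{equation}
Put $\epsilon=\exp\{-h^2/(32B)\}$. As $V''\ge1/B$, we have $\mu(t)\le\epsilon\mu(r)$ whenever $r$ lies between $\hth$ and $t$ and $|t-r|\ge h/4$.

For $t>\hth+h/2$, average the inequality $f(t)^2\le2(f(t)-f(r))^2+2f(r)^2$ over $r\in[t-h/2,t-h/4]$. Treat $t<\hth-h/2$ symmetrically. Integrating against $\mu(t)\,dt$ gives
\[
\int_{I^c}f^2\,d\Pi\le32\,\mathcal E(f)+2\epsilon\int f^2\,d\Pi .
\]
With \eqref{eq:bulk}, this shows that $(1-2\epsilon)\var_\Pi f\le\{2h\mu_*/\Pi(I)+32\}\,\mathcal E(f)$.

It remains to exclude spectrum near $-1$. From any state, with probability $3/8$ the proposal moves at least $h/4$ away from $\hth$, and it is then accepted with probability at most $\epsilon$. For large $n$ the holding probability is thus at least $1/4$, and the spectrum lies in $[-1/2,1]$. Hence $\delta\ge(1-o(1))/(2h\mu_*)$. \qed

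\section{Proof of Theorem \ref{thm:reg}}

\subsection{Preparatory results}

Put $H=G$ for the probit link, and
\[
H=Q+\sum_i\frac{n_i}{4+2\E|\psi_i|}\,x_ix_i^\T
\]
for the logit link. Let $J=\E\nabla^2V$.

\begin{lemma}\label{lem:cr}
For every $z\ne0$,
\[
\delta\le\dlin\le\frac2{\lmax(H\Sigma)}\le\frac{2\,z^\T Jz}{z^\T Hz}.
\]
\end{lemma}

\begin{proof}
We have $\E\var(v^\T\beta\mid\omega)=\E\,v^\T M^{-1}v\le2v^\T H^{-1}v$. This is trivial for the probit link. For the logit link, apply Lemma \ref{lem:gm} with $d_i=n_i/(4+2\E|\psi_i|)$, noting that $\E[1/\omega_i]\le2/d_i$ by Lemma \ref{lem:inv} and \eqref{eq:w}. The second inequality of the lemma follows. The third is the Cram\'er--Rao inequality $\Sigma\succeq J^{-1}$, which follows from the identities $\E[(\beta-\E\beta)\nabla V^\T]=I_d$ and $\E[\nabla V\nabla V^\T]=J$.
\end{proof}

\subsection{Proof of the theorem}

Constants $c,C>0$ depend only on $B$ and $\tau$. We have $y_+\le Ca$, and also $L\le Ca$ for the logit link. If $L$ is at most a constant $L_0$, then $aL/n\ge c$ and there is nothing to prove. So we assume that $L\ge L_0$, with $L_0$ large.

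Index the individual trials by $j=1,\dots,n$, and let $\mathcal S$ and $\mathcal F$ be the sets of successes and failures. Each $\psi_j$ has prior variance at most $\tau_1^2=B+\tau^2$. Put $\bar\beta=\E\beta$ and $\bar\psi_j=\E\psi_j$. Let
\[
\ell(\beta)=-\sum_{j\in\mathcal S}\log g^{-1}(\psi_j)-\sum_{j\in\mathcal F}\log g^{-1}(-\psi_j)
\]
be the negative log-likelihood.

\medskip\noindent\textbf{Part (a): a bound on the posterior loss.}
We claim that
\begin{equation}\label{eq:free}
\E\ell+\tfrac12\bar\beta^\T Q\bar\beta\le CaL .
\end{equation}
Let $\Pi_0$ be the prior. The posterior minimizes $\nu\ell+\KL(\nu\,\|\,\Pi_0)$ over probability measures $\nu$. Moreover,
\[
\KL(\Pi\,\|\,\Pi_0)\ge\E[\bar\beta^\T Q\beta]-\log\int e^{\bar\beta^\T Q\beta}\,d\Pi_0=\tfrac12\bar\beta^\T Q\bar\beta .
\]
It therefore suffices to bound $\nu\ell+\KL(\nu\,\|\,\Pi_0)$ for one $\nu$. Take the prior with the mean of $\alpha$ moved to $-t$. Then $\KL(\nu\,\|\,\Pi_0)=t^2/(2B)$, and each $\psi_j$ is Gaussian with mean $-t$ and variance at most $\tau_1^2$.

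For the logit link take $t=L$. A failure contributes at most $\nu(e^{\psi_j})\le Ce^{-L}$ and a success at most $CL$. The total is at most $C(y_++yL+L^2)\le CaL$.

For the probit link, the loss of any trial is at most $C(1+\psi_j^2)$, and the loss of a failure is at most $e^{-t^2/8}$ when $\psi_j\le-t/2$. So a success contributes at most $C(1+t^2)$ and a failure at most $Ce^{-ct^2}$. Taking $t$ to be a large multiple of $\sqrt L$ gives a total of at most $Cy_+L$.

This proves \eqref{eq:free}. In particular, $|\E\alpha|\le C\sqrt{aL}$.

\medskip\noindent\textbf{Part (b): the probit link.}
The identity $\E\,\partial V/\partial\alpha=0$ reads
\[
\sum_{\mathcal F}\E\rho(\psi_j)=\sum_{\mathcal S}\E\rho(-\psi_j)-\E\alpha/B .
\]
Now $\rho(-\psi)\le1+\psi_-$ and $\psi_-^2/2\le-\log\Phi(\psi)$. By the Cauchy--Schwarz inequality and \eqref{eq:free}, the right side is at most
\[
y+(2y\,\E\ell)^{1/2}+C\sqrt{aL}\le Ca\sqrt L .
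\]
Considering $\psi\ge-2\sqrt L$ and $\psi<-2\sqrt L$ separately, \eqref{eq:mills} gives $\rho'(\psi)\le(1+2\sqrt L)\rho(\psi)+Ce^{-L}$. Let $z$ be the unit vector in the direction of $\alpha$. Then
\[
z^\T Jz\le\frac1B+y+\sum_{\mathcal F}\E\rho'(\psi_j)\le CaL,\qquad z^\T Hz\ge n .
\]
Apply Lemma \ref{lem:cr}.

\medskip\noindent\textbf{Part (c): the logit link.}
The same identity now gives
\begin{equation}\label{eq:score}
\sum_j\E p(\psi_j)=y-\E\alpha/B\le Ca .
\end{equation}
Since $\nabla^2V\succeq Q$, the Brascamp--Lieb inequality \cite{BL} bounds the variance of $\psi_j$ by $\tau_1^2$ under $\Pi$ and under each of its exponential tilts. Hence $\E e^{\pm(\psi_j-\bar\psi_j)}\le e^{\tau_1^2/2}$. As $p'(\psi)\le\min\{p(\psi),e^{-|\psi|}\}$, we get
\[
\E p'(\psi_j)\le\min\{\E p(\psi_j),\,Ce^{-|\bar\psi_j|}\}.
\]
Take $z=\bar\beta$. Use the first bound when $|\bar\psi_j|\le3L$ and the second otherwise. By \eqref{eq:free} and \eqref{eq:score},
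\[
z^\T Jz=\bar\beta^\T Q\bar\beta+\sum_j\bar\psi_j^2\,\E p'(\psi_j)\le CaL+CaL^2+CnL^2e^{-3L}\le CaL^2 .
\]
By \eqref{eq:score} again, at least half of the trials satisfy $\E p(\psi_j)\le Ca/n\le CLe^{-L}$. Chebyshev's inequality gives $\E p(\psi_j)\ge\frac34p(\bar\psi_j-2\tau_1)$. For $L_0$ large, these trials therefore have $\bar\psi_j\le-L/2$. Hence
\[
z^\T Hz\ge\sum_j\frac{\bar\psi_j^2}{4+2|\bar\psi_j|+2\tau_1}\ge cnL .
\]
Lemma \ref{lem:cr} gives $\delta\le CaL/n$. The bound on $\kappa$ is \eqref{eq:LS}. \qed

\section{Proof of Theorem \ref{thm:lin}}

\noindent\textbf{Part (a).}
Here $\var(v^\T\beta\mid\omega)=v^\T G^{-1}v$, which gives the formula for $\dlin$. The law of $G^{1/2}\beta$ is log-concave, so $C_G\le K_d\lmax(G\Sigma)=K_d/\dlin$. Apply Theorem \ref{thm:pi} and $\dlin\le1$.

\medskip\noindent\textbf{Part (b).}
Since $w\le1/4$, we have $G(\beta)\preceq(1+R/2)H$ for all $\beta$. As in Part (a), and by Lemma \ref{lem:cr},
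\[
C_G\le K_d(1+R/2)\lmax(H\Sigma)\le K_d(2+R)/\dlin .
\]
Apply Theorem \ref{thm:pi}.

\medskip\noindent\textbf{Part (c).}
Let $k$ be a large integer. Take $x_1=(1,0)^\T$ with $n_1=y_1=k$, and $x_2=(-1,1)^\T$ with $n_2=y_2=1$. Use independent priors $\beta_1\sim\Nor(k^2/2,k^2)$ and $\beta_2\sim\Nor(k,1)$. With $\psi_2=\beta_2-\beta_1$, the posterior density is proportional to
\[
r(\beta_1)\,\frac{\exp\{-(\beta_2-k-1/2)^2/2\}}{\cosh(\psi_2/2)},\qquad r(\beta_1)=p(\beta_1)^ke^{-\beta_1^2/(2k^2)}\le1 .
\]
Let $\nu$ be the probability measure obtained by omitting the factor $r$. Under $\nu$, the variables $\beta_2$ and $\psi_2$ are independent, and $\beta-(k,k)^\T$ has a fixed law with exponential tails. Hence $\nu(r)\to e^{-1/2}$, and $\Pi\le2\nu$ for large $k$. It follows that $R\asymp k$ and $\lmax(\Sigma)\lesssim1$. By \eqref{eq:w},
\[
k\,\E w(\beta_1)\le1+\frac k4\,\Pi(\beta_1<k/2)\lesssim1,
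\]
so $\lmax(\E M)\lesssim1$. Since $\E[M^{-1}]\succeq(\E M)^{-1}$, we conclude that $\dlin\gtrsim1$.

Now let $I=[\log k,\log k+2]$ and $f(\beta)=(1-|\beta_1-\log k-1|)_+$. On $I\times\R$ we have
\[
|\partial V/\partial\beta_1|\le ke^{-\beta_1}+1+\tfrac12+\beta_1/k^2\le3 .
\]
The marginal density of $\beta_1$ therefore varies by at most a factor $e^6$ on $I$. As $\Pi(\beta_1\in I)\to0$, this gives $\var_\Pi f\gtrsim\Pi(\beta_1\in I)$. On the other hand, $G\succeq kw(\beta_1)x_1x_1^\T$ and $\nabla f=\pm x_1$ almost everywhere on $I\times\R$, so there
\[
\nabla f^\T G^{-1}\nabla f\le\frac1{kw(\beta_1)}\lesssim\frac{\log k}k .
\]
Elsewhere $\nabla f=0$. Hence $C_G\gtrsim k/\log k$, and Theorem \ref{thm:pi} gives $\delta\lesssim(\log k)/k$. \qed

\end{document}
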